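# Contagious Defection under Almost-Perfect Monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether cooperation in an infinitely repeated game survives a small amount of private monitoring noise when the discount factor is held fixed. In general it does not. In the prisoner's dilemma with temptation gain $g$, exploitation loss $\ell$, and discount factor $\delta$, suppose that $(1-\delta)\ell\ge 100(1+g)^2/g$. Then there are arbitrarily precise monitoring structures under which both players always defect in every Nash equilibrium, even if grim trigger is a strict equilibrium under perfect monitoring. Signals are finite, have full support, and are drawn in the same way each period. Strategies are unrestricted, and public randomization is allowed. There are two consequences. First, the equilibrium payoff set is discontinuous at perfect monitoring. Second, for fixed $g$, the patience demanded by the belief-free equilibria of Ely and Välimäki (2002) is necessary up to a constant factor.

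## 1 Introduction

Partners in a long-run relationship rarely observe each other's conduct without error. A firm infers a rival's price from its own sales, and a worker infers a colleague's effort from what reaches her desk. Models with perfect monitoring are meant to approximate situations in which such errors are rare. The approximation is delicate because the errors are private: a player who sees evidence of cheating does not know whether her partner expects to be punished.

For patient players, folk theorems show that this difficulty can be overcome. For a given discount factor, much less is known. The positive results restrict the signals or require extra patience, and the negative results restrict the strategies. This leaves a basic question open. If cooperation is a strict equilibrium under perfect monitoring, must *some* equilibrium sustain cooperation once monitoring is precise enough?

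In this paper, we show that the answer is no. Arbitrarily rare errors can make permanent defection the only equilibrium outcome of the repeated prisoner's dilemma. We also determine, up to a constant factor, how much patience prevents this. The answer depends on the loss from being exploited, which plays no role in the condition for cooperation under perfect monitoring.

### 1.1 Illustrative Example

Two players repeatedly play the following game, where $g,\ell>0$:

| | $C$ | $D$ |
|---|---|---|
| $C$ | $1,\ 1$ | $-\ell,\ 1+g$ |
| $D$ | $1+g,\ -\ell$ | $0,\ 0$ |

Under perfect monitoring, grim trigger is a strict equilibrium whenever $\delta>g/(1+g)$, whatever the value of $\ell$. But a player can guarantee zero by defecting forever, and she never earns more than $1+g$ in a period. So in any equilibrium, a player who cooperates must assign probability at most

$$\beta:=\frac{1+g}{(1-\delta)\ell}$$

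to her opponent's defecting in the same period.

Now attach a payoff-irrelevant *rank* to each signal. Nature draws an edge of the path $0,1,\dots,N$ uniformly at random. Player 1 learns its odd endpoint and player 2 its even endpoint. Both see the opponent's action correctly, except that player 2 sees $D$ when his rank is $0$. Errors have probability at most $1/N$.

Suppose that both players cooperate in the first period and that player 2 answers any $D$ by defecting in the second. Rank $1$ then assigns probability $1/2$ to a defection. If $\beta<1/2$, she defects as well. The same reasoning applies to rank $2$, and so on, as in Rubinstein (1989). Thus nobody cooperates in the second period, and the threat deters nothing.

This argument eliminates only one kind of punishment. An equilibrium could instead punish at random, after a delay, or only after many bad signals. After $M$ periods, a player holds $M$ ranks. If they are interior, she assigns probability only $2^{-M}$ to her opponent's being lower in all of them. Players can also use their actions to reveal their ranks, which may stop the contagion. Our task is to design one monitoring structure that defeats all such strategies, with a contagion threshold that does not shrink as $M$ grows.

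### 1.2 Overview of Results

Section 2 describes the model. Section 3 presents the main result, Theorem 1. If $\beta\le g/(100(1+g))$, then for every $\varepsilon>0$ some monitoring structure with error probability at most $\varepsilon$ admits no cooperation in any equilibrium. This remains true if players have access to a correlation device.

Section 4 draws two implications. Corollary 1 shows that, for every discount factor, there are prisoner's dilemmas whose equilibrium payoff sets collapse at perfect monitoring. Corollary 2 identifies the patience needed for cooperation to survive *every* sufficiently precise monitoring structure. For fixed $g$, the critical value of $1/(1-\delta)$ grows linearly in $\ell$. Section 5 discusses the assumptions. The appendix contains all proofs.

### 1.3 Related Literature

The closest positive results concern the prisoner's dilemma with almost-perfect monitoring. Sekiguchi (1997) and Bhaskar and Obara (2002) approximate mutual cooperation by mixing grim trigger with permanent defection. With two signals per player and public randomization, Bhaskar and Obara do so in any prisoner's dilemma without requiring very patient players. Theorem 1 shows that this conclusion cannot be extended to all finite signal spaces.

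Piccione (2002) and Ely and Välimäki (2002) construct equilibria in which a player's optimal behavior does not depend on her beliefs about her opponent's history. Ely, Hörner, and Olszewski (2005) develop the general theory of such belief-free equilibria. These equilibria tolerate rich signals but need more patience when $\ell$ is large. We show that no other kind of equilibrium can reduce this requirement by more than a constant factor. The folk theorems of Hörner and Olszewski (2006) and Sugaya (2022) let $\delta$ tend to one, and so do not address our question.

The closest negative results are due to Mailath and Morris (2002, 2006) and Sugaya and Takahashi (2013). They show that equilibrium strategy profiles of public-monitoring games can cease to be equilibria under nearby private monitoring. Matsushima (1991), Compte (2002), and Pęski (2012) rule out cooperation within particular classes of strategies, and Bhaskar and van Damme (2002) study a two-period game. To our knowledge, Theorem 1 is the first result to rule out cooperation in every equilibrium of an infinitely repeated game under almost-perfect monitoring, at a discount factor at which grim trigger is strict. Bounds that do cover all equilibria, such as those of Sugaya and Wolitzky (2023), derive their force from imprecise signals.

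Our proof builds on the contagion argument of Rubinstein (1989), which Mailath and Morris brought to private monitoring. The way we add up incentive constraints under the common prior is in the spirit of Kajii and Morris (1997). Chassang and Takahashi (2011) study the robustness of repeated-game equilibria to perturbed payoffs. They find that the exploitation loss matters, as do Blonski, Ockenfels, and Spagnolo (2011) on axiomatic and experimental grounds. Here payoffs are common knowledge, and only monitoring is perturbed.

## 2 Setting

### 2.1 Monitoring

Players $i\in\{1,2\}$ play the game in Section 1.1 in periods $0,1,2,\dots$. We write $j$ for $i$'s opponent and $u_i$ for her stage payoff. She maximizes the expectation of $(1-\delta)\sum_t\delta^tu_i(a^t)$, where $\delta\in(0,1)$.

A ***monitoring structure*** consists of finite signal sets $Y_1,Y_2$ and a distribution $m(\cdot\mid a)$ on $Y_1\times Y_2$ for each action profile $a$. After each period, signals are drawn from $m(\cdot\mid a)$ and player $i$ privately observes $y_i$. As usual, stage payoffs are not separately observed. The structure has ***full support*** if $m(y\mid a)>0$ for all $y$ and $a$.

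**Definition 1.** A monitoring structure is ***$\varepsilon$-perfect*** if there are maps $\psi_i:Y_i\to\{C,D\}$ such that, for every $a$,
$$m\big(\{y:\psi_1(y_1)=a_2\text{ and }\psi_2(y_2)=a_1\}\mid a\big)\ge1-\varepsilon .$$

### 2.2 Strategies and Equilibrium

We allow a general correlation device. Before acting in each period, each player privately receives a message. The sequence of message pairs may have any joint distribution, but it is unaffected by actions and independent of the monitoring noise. This covers private mixing, public randomization, and private correlated recommendations.

A ***strategy*** measurably maps a player's messages so far, together with her own past actions and signals, to an action. An ***equilibrium*** is a device and a strategy profile from which neither player can profitably deviate. Every Nash equilibrium, and hence every sequential equilibrium, is an equilibrium in this sense. Permanent defection is always an equilibrium.

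## 3 Main Result

### 3.1 The Collapse of Cooperation

**Theorem 1.** *Suppose that*
$$(1-\delta)\,\ell\ \ge\ \frac{100(1+g)^2}{g}. \tag{1}$$
*For every $\varepsilon>0$, there is an $\varepsilon$-perfect monitoring structure with full support under which, in every equilibrium, both players defect in every period with probability one.*

The conclusion is exact: cooperation does not occur even with small probability or at a distant date. The monitoring structure depends only on $g$, $\delta$, and $\varepsilon$, so one structure works for all $\ell$ satisfying (1).

### 3.2 How Contagion Reaches Every Strategy

The proof (Appendix B) shows that player 2 cannot respond much to a long run of bad signals. Fix a block of $M$ periods, long enough that later payoffs are negligible. In each period of the block, compare the probability that both players cooperate on the equilibrium path with the probability that player 2 cooperates after seeing only $D$ in the block. We show that the second is almost as large as the first, apart from errors of order $\beta$. Permanent defection is then profitable for player 1.

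To connect these two situations, we let ranks be the endpoints of a random edge in a weighted graph. A player's belief about her opponent's rank is then one step of the random walk on this graph. The graph has three parts.

- **The road.** Almost all of the probability lies on a long path, along most of which actions are observed correctly.
- **The traps.** There is one trap for each position in the block. Players in a trap are *blind*: their signals do not depend on actions. The walk tends to remain in a trap, but it can climb out with a fixed probability at each step.
- **The chute.** Here the walk descends almost surely. At the bottom, player 1 is nearly certain that player 2 has received a *false alarm*, a signal identical to one he would get after an actual defection.

We first move the $M$ ranks from the road into their traps, one at a time and starting with the last period. When the rank from a given period moves, all later signals are already blind. Players therefore cannot reveal that rank through their actions.

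We then move the ranks out of the traps, again one at a time. The traps join the chute at different heights, so all ranks reach the bottom together. This timing matters. A player 2 who has received a false alarm may believe that the defection was real, so we have no control over his beliefs. We use only player 1's incentives against him, and only in the final step.

Each step along this route has probability at least $1/40$, whatever the value of $M$. Finally, for each realization of the past, we select the cooperating type that is furthest along the route, among both players' types. Unless this type has reached the bottom, she is exploited with probability at least $1/40$. Since cooperators are exploited with probability at most $\beta$, cooperation must usually extend all the way to the false alarms.

## 4 Implications

### 4.1 Discontinuity at Perfect Monitoring

The condition for grim trigger does not involve $\ell$, while (1) holds whenever $\ell$ is large. Theorem 1 therefore immediately implies the following.

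**Corollary 1.** *Fix any $g>0$ and $\delta\in(g/(1+g),1)$, and let $\ell$ satisfy (1). Under perfect monitoring, grim trigger is a strict subgame-perfect equilibrium with payoffs $(1,1)$. Yet for every $\varepsilon>0$, there is an $\varepsilon$-perfect monitoring structure whose set of equilibrium payoffs is $\{(0,0)\}$.*

Thus the equilibrium payoff correspondence fails to be lower hemicontinuous at perfect monitoring, and it does so on an open set of parameters $(g,\ell,\delta)$.

### 4.2 The Patience Required for Robust Cooperation

Call cooperation ***robust*** at $\delta$ if for every $\gamma>0$ there is $\varepsilon>0$ such that every $\varepsilon$-perfect monitoring structure admits a Nash equilibrium in which both players earn at least $1-\gamma$. Let $\delta^*(g,\ell)$ be the infimum of those $\bar\delta\ge0$ such that cooperation is robust at every $\delta\in(\bar\delta,1)$.

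The following sufficient condition comes from the construction of Ely and Välimäki (2002). Appendix C verifies it for completeness.

**Proposition 1** (Ely and Välimäki, 2002). *Cooperation is robust at $\delta$ if $\delta/(1-\delta)>\max\{g,\ell\}$.*

Combining this with Theorem 1 bounds the threshold from both sides.

**Corollary 2.** *For all $g,\ell>0$,*
$$\frac{g}{100(1+g)^2}\,\ell\ \le\ \frac1{1-\delta^*(g,\ell)}\ \le\ 1+\max\{g,\ell\}.$$

For fixed $g$, the effective horizon needed for robust cooperation is therefore of exact order $\ell$. Under perfect monitoring it is $1+g$.

The upper bound has a simple interpretation. In the equilibrium behind Proposition 1, a player is willing to cooperate even when she is sure that her opponent will defect, so the future must be worth a full exploitation loss. One might expect precise monitoring to make this unnecessary, since exploitation can be made very unlikely. Corollary 2 shows that the future must still be worth a fixed fraction of that loss.

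## 5 Discussion

### 5.1 Rich Signals

The number of signals in our construction grows with $M$ and $1/\varepsilon$. The results of Bhaskar and Obara (2002) indicate that some richness is needed. Definition 1 also measures precision before signals are observed. After a rare signal, a player may be confident that an error has occurred, and the bottom of the chute is such a signal. Theorem 1 does not apply to stronger notions of closeness that exclude these beliefs.

### 5.2 Correlation and Communication

The proof never uses independence between the players' past information. This is why correlation devices do not help. It does use the fact that messages cannot depend on play. Cheap talk about signals would violate this, and Theorem 1 makes no claim about games with such communication.

## 6 Concluding Remarks

Two questions remain. First, we have not found the exact value of $\delta^*(g,\ell)$. The constant $100$ is not optimized, and we do not know whether the dependence on $g$ in (1) is necessary. In particular, it is open whether the threshold in Proposition 1 is exactly optimal when $\ell>g$. Second, it would be useful to know how many signals are needed to destroy cooperation, and which economically natural monitoring technologies do so.

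---

# Appendix

## A Preliminaries

### A.1 Cooperators Are Rarely Exploited

Fix any monitoring structure and equilibrium. Suppose that player $i$ knows at the start of some period whether an event $E$ has occurred. She can switch to permanent defection on $E$, which yields at least zero. So her expected continuation payoff on $E$ is nonnegative.

**Lemma A.1.** *If player $i$ plays $C$ on $E$ in that period, then*
$$\Pr(E,\ j\text{ plays }D\text{ in that period})\le\beta\Pr(E).$$

*Proof.* Stage payoffs are at most $1+g$. Hence
$$0\le-\ell\Pr(E,\ j\text{ plays }D)+\frac{1+g}{1-\delta}\Pr(E).\qquad\blacksquare$$

### A.2 A Weighted Graph

Fix integers $M\ge1$ and $N\ge2$. Put
$$\eta=\frac1{100M},\qquad n_v=1+v(2M+1)\quad(0\le v\le M),\qquad w_0=\eta^{n_M}.$$
Define an undirected weighted graph with vertex set $V$ as follows.

- The *chute* has vertices $c_0,\dots,c_{n_M}$. The edge between $c_{n-1}$ and $c_n$ has weight $\eta^{n-1}$.
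- For $0\le v<M$, *trap $v$* has vertices $(v,0),\dots,(v,M)$.
  - Its *center* $(v,0)$ has a loop of weight $9^{M+1}\eta^{n_v}$.
  - The edge between $(v,d-1)$ and $(v,d)$ has weight $9^{M+1-d}\eta^{n_v}$.
  - The vertex $(v,M)$ is joined to $c_{n_v}$ by an edge of weight $\eta^{n_v}$.
- The *road* has vertices $1,\dots,M+N$. Consecutive vertices are joined by edges of weight $w_0$. For $0\le v<M$, road vertex $v+1$ is also joined to $(v,0)$ by an edge of weight $w_0$.

Call $B=\{M+1,\dots,M+N\}$ the *bulk*. Write $w(x,x')$ for the edge weights, with $w(x,x')=0$ for non-edges, and let $w(x)=\sum_{x'}w(x,x')$. The random walk has transition probabilities $P(x,x')=w(x,x')/w(x)$. The following properties are immediate from the weights.

**(W1)** From $c_n$ with $n\ge1$, the walk moves to $c_{n-1}$ with probability at least $1-2\eta$.

**(W2)** From a road vertex, each incident edge is taken with probability at least $1/3$.

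**(W3)** From a trap vertex, the walk moves to the road with probability at most $\eta$. Conditional on not doing so, it moves outward with probability $1/10$. With probability $9/10$ it moves inward, or stays put if it is at the center. Here "outward" from $(v,M)$ means to $c_{n_v}$.

**(W4)** From any vertex of trap $v$, there is a walk of exactly $2M+1$ steps to $c_{n_v}$ that stays in the trap until its last step. (Go to the center, use the loop as needed, and then go outward.)

Given a sequence $k=(k_0,k_1,\dots)$ of vertices, call a set $I\subseteq\{0,\dots,M-1\}$ of coordinates *parked* if $k_v=(v,d_v)$ for each $v\in I$ and
$$\sum_{v\in I}(3^{d_v}-1)\le2M .$$
A subset of a parked set is parked. Adding a coordinate located at the center of its trap also leaves a set parked.

**Lemma A.2.** *If each coordinate in a parked set takes one independent step of the walk, the set remains parked with probability at least $0.297$.*

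*Proof.* With probability at least $1-M\eta=0.99$, no coordinate moves to the road. Condition on this event, and assign depth $M+1$ to an exit into the chute. By (W3), a coordinate at depth $d$ moves to a depth $d'$ with
$$\mathbb E[3^{d'}-1]\le0.6\,(3^d-1)+0.2 .$$
The new sum therefore has mean at most $1.4M$. By Markov's inequality, it is at most $2M$ with probability at least $0.3$. In that case no coordinate has exited, because $3^{M+1}-1>2M$. $\blacksquare$

## B Proof of Theorem 1

Condition (1) says that
$$\beta\le\frac{g}{100(1+g)}<0.01 .$$
Choose $M$ large and then, without loss of generality, $\varepsilon$ small, so that
$$e:=\frac{\delta^{M+1}+2M\varepsilon}{1-\delta}\le\frac g{10(1+g)} .\tag{2}$$

### B.1 The Monitoring Structure

Let $V^\circ=V\setminus\{c_0\}$ and $Y_1=Y_2=V^\circ\times\{C,D\}$. The first component of a signal is its *rank*, and $\psi_i$ returns the second component. Put
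$$W_B=\sum_{x,x'\in B}w(x,x')=2(N-1)w_0,\qquad \nu(x')=\frac1{W_B}\sum_{x\in B}w(x,x')\quad(x'\in B).$$
Then $\nu$ is a probability distribution on $B$, and $\nu(x')\le1/(N-1)$.

In each period, Nature independently makes one of the following draws, with probability proportional to its weight. The draw and the action profile $a$ determine the signals.

| Kind | Indexed by | Weight | Signals $(y_1,y_2)$ |
|---|---|---|---|
| regular | $x,x'\in B$ | $w(x,x')$ | $((x,a_2),(x',a_1))$ |
| blind | $x,x'\in V^\circ$ not both in $B$, and $z\in\{C,D\}$ | $w(x,x')$ | $((x,z),(x',z))$ |
| false alarm | $x'\in B$ and $z\in\{C,D\}$ | $\nu(x')$ | $((c_1,z),(x',D))$ |
| noise | $y\in Y_1\times Y_2$ | $\zeta$ | $y$ |

Let $\Gamma$ be the total weight, which does not depend on $a$. The total weight of blind draws and false alarms does not depend on $N$. We can therefore choose $N$ large, and then $\zeta>0$ small, so that
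$$\frac{W_B}\Gamma\ge1-\varepsilon\qquad\text{and}\qquad\frac2{N-1}+\zeta|Y_1|\le\eta w_0 .$$
The resulting structure is $\varepsilon$-perfect and has full support.

Every edge has weight at least $w_0$, and $w(c_1)$ includes the unit weight of the edge to $c_0$. This gives the following bounds, for every action profile $a$.

**(S1)** Either player receives any given signal $(x,z)$ with probability at most $(1+\eta)w(x)/\Gamma$.

**(S2)** The signal pair $((x,z),(x',z))$ has probability at least $w(x,x')/\Gamma$, unless $x,x'\in B$ and $a\ne(z,z)$.

**(S3)** For $x'\in B$, the signal pair $((c_1,z),(x',D))$ has probability at least $\nu(x')/\Gamma$.

Fix any equilibrium and any period $s$. Let $F_i$ be the event that player $i$ cooperates in period $s$, and let $F=F_1\cup F_2$. We will show that $\Pr(F)=0$.

### B.2 Hypothetical Signals

For $0\le t\le M$, let $\xi_i^t$ consist of player $i$'s actions and signals before period $s$, together with her messages through period $s+t$. Write $\xi=(\xi_1^M,\xi_2^M)$. This is independent of Nature's draws from period $s$ onward.

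For $k\in(V^\circ)^t$ and $z\in\{C,D\}^t$, let $\alpha_i(k,z)$ be the action that player $i$'s strategy prescribes in period $s+t$ if her signals in periods $s,\dots,s+t-1$ are $(k_0,z_0),\dots,(k_{t-1},z_{t-1})$. It is a function of $\xi_i^t$. We write $k_{<v}$ for the first $v$ coordinates of $k$.

Given rank sequences $k$ for $i$ and $k'$ for $j$, call $(k,k',z)$ *consistent* if
$$\alpha_i(k_{<v},z_{<v})=\alpha_j(k'_{<v},z_{<v})=z_v\quad\text{for every }v<t\text{ with }k_v,k'_v\in B.$$
Consistency is an event determined by $\xi$. Write $P(k,k')=\prod_vP(k_v,k'_v)$ and $\nu(k')=\prod_v\nu(k'_v)$, and let $\mathbf D=(D,\dots,D)$.

**Lemma B.1.** *Let $1\le t\le M$, and let $A$ be an event determined by $\xi_i^t$ on which $\alpha_i(k,z)=C$. Then*
$$\sum_{k'\in(V^\circ)^t}P(k,k')\Pr\big(A,\ (k,k',z)\text{ is consistent},\ \alpha_j(k',z)=D\big)\le1.02\,\beta\Pr(A).\tag{3}$$
*If $i=1$ and $k=(c_1,\dots,c_1)$, then also*
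$$\sum_{k'\in B^t}\nu(k')\Pr\big(A,\ \alpha_2(k',\mathbf D)=D\big)\le1.04\,\beta\Pr(A).\tag{4}$$

*Proof.* Let $E$ be the event that $A$ occurs and player $i$ actually receives the signals $(k,z)$ in periods $s,\dots,s+t-1$. She knows in period $s+t$ whether $E$ has occurred, and she cooperates on $E$. By Lemma A.1 and (S1),
$$\Pr(E,\ j\text{ plays }D\text{ in period }s+t)\le\beta(1+\eta)^t\Pr(A)\prod_{v<t}\frac{w(k_v)}\Gamma .$$

Condition on $\xi$, and suppose that $(k,k',z)$ is consistent. Applying (S2) period by period, the players receive $(k,z)$ and $(k',z)$ with probability at least $\prod_v(w(k_v,k_v')/\Gamma)$. These events are disjoint for different $k'$. Summing over $k'$ and dividing by $\prod_v(w(k_v)/\Gamma)$ gives (3), since $(1+\eta)^M<1.02$.

For (4), use (S3) in place of (S2). Here $w(c_1)=1+2\eta$, and $(1+\eta)^M(1+2\eta)^M<1.04$. $\blacksquare$

### B.3 The Route to the False Alarms

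Let $(r_{1,v},r_{2,v})$, for $0\le v<M$, be i.i.d. pairs of vertices with law proportional to $w(x,x')$, independent of $\xi$. By symmetry of $w$, the law of $r_{j,v}$ given $r_{i,v}$ is $P(r_{i,v},\cdot)$.

Fix $1\le t\le M$, and suppose that $r_{i,v}\in B$ for all $v<t$. We define the *states* of player $i$. Each state is a sequence $k\in(V^\circ)^t$ together with a *level*. The same sequence may occur at several levels.

**Clock states.** Let $1\le n\le n_M+2$, with $n$ odd if $i=1$ and even if $i=2$. A sequence $k$ is a state of level $n$ if the following hold for $v<t$:

1. If $n\le n_v$, then $k_v=c_n$.
2. If $n_v<n\le n_{v+1}$, then $k_v$ lies in trap $v$, and some walk of exactly $n-n_v$ steps leads from $k_v$ to $c_{n_v}$, staying in the trap until its last step.
3. The set $\{v<t:n>n_{v+1}\}$ is parked.

**Road states.** Let $0\le v<t$. A sequence $k$ is a road state with *active coordinate* $v$ if:

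1. $k_{<v}=r_{i,<v}$;
2. $k_v$ is a road vertex with $k_v\ge v+1$;
3. the set $\{v+1,\dots,t-1\}$ is parked.

Its level is $n_M+2+v(M+N)+k_v$.

The only state of level $1$ is $(c_1,\dots,c_1)$, and it belongs to player 1. The sequence $r_{i,<t}$ is a road state of player $i$.

Given a state $k$ of player $i$, form its *successor* $k'$ as follows. If $k$ is a road state with active coordinate $v$, set $k'_{<v}=r_{j,<v}$. Move every other coordinate by one fresh, independent step of the walk. For a clock state, move all coordinates in this way.

**Lemma B.2.** *Fix $r_1,r_2$ with $r_{1,v},r_{2,v}\in B$ for all $v<t$. If a state of player $i$ has level greater than $1$, then with probability at least $1/40$ its successor is a state of player $j$ of lower level.*

*Proof.* Consider a road state with active coordinate $v$. By (W2) and Lemma A.2, the following occurs with probability at least $0.297/3$: the parked set stays parked, and coordinate $v$ moves to $k_v-1$ if $k_v>v+1$, or to $(v,0)$ if $k_v=v+1$.

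If $k_v>v+1$, the successor is a road state of $j$ with the same active coordinate and lower level. If $k_v=v+1$, then $\{v,\dots,t-1\}$ is now parked. For $v\ge1$, the successor is a road state of $j$ with active coordinate $v-1$, and so has lower level. For $v=0$, it is a clock state of $j$ of level $n_M+1$ or $n_M+2$.

Now consider a clock state of level $n\ge2$. Three independent events matter.

- All coordinates in the chute descend. By (W1), this has probability at least $1-2M\eta=0.98$.
- At most one coordinate satisfies $n_v<n\le n_{v+1}$, and it takes the first step of its prescribed walk. By (W3), this has probability at least $0.099$.
- The parked set stays parked. By Lemma A.2, this has probability at least $0.297$.

When all three occur, the successor is a clock state of level $n-1$. In particular, a parked coordinate with $n-1=n_{v+1}$ meets condition 2 by (W4). The product of the three bounds exceeds $1/40$. $\blacksquare$

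### B.4 Cooperation Survives the False Alarms

Define player $i$'s *matched path* recursively by
$$h_{i,v}=\alpha_i(r_{i,<v},h_{i,<v}),$$
for as long as her preceding ranks lie in $B$. This is how she would play if she received the ranks $r_i$ and always saw her opponent match her own action. It depends only on her own information and $r_i$.

For $0\le t\le M$, let
$$G_t=F\cap\{r_{1,v},r_{2,v}\in B\text{ and }h_{1,v}=h_{2,v}\text{ for all }v<t\},$$
and put
$$p_t=\Pr(G_t,\ h_{1,t}=h_{2,t}=C),\qquad b_t=\Pr(F\setminus G_t),$$
$$\rho_t=\sum_{k'\in B^t}\nu(k')\Pr\big(F_1,\ \alpha_2(k',\mathbf D)=C\big).$$
Thus $\rho_t$ measures player 2's cooperation after $t$ consecutive bad signals.

**Lemma B.3.** *For $0\le t\le M$, we have $\rho_t\ge(1-83\beta)p_t-83\beta\,b_t$.*

*Proof.* For $t=0$, we have $\rho_0=p_0=\Pr(F_1\cap F_2)$. Let $t\ge1$, and note that $G_t\subseteq F_1\cap F_2$.

Let $A_i$ be the event that $F_i$ occurs, that $r_{i,v}\in B$ for all $v<t$, and that some state $k$ of player $i$ satisfies $\alpha_i(k,h_{i,<t})=C$. On $A_i$, select such a state $K_i$ of lowest level $L_i$, breaking ties by a fixed ordering. Off $A_i$, set $L_i=\infty$. All of these objects are functions of $(\xi_i^t,r_i)$.

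Put $H=\Pr(G_t\cap(A_1\cup A_2))$. Since $r_{i,<t}$ is a state of player $i$ and $A_i\subseteq F$,
$$H\ge p_t\qquad\text{and}\qquad\Pr(A_i)\le H+b_t .\tag{5}$$

Let $U_i=G_t\cap\{1<L_i<\infty,\ L_i\le L_j\}$, and let $K'$ be the successor of $K_i$. Condition on $(\xi,r_1,r_2)$ in $U_i$. By Lemma B.2, with probability at least $1/40$, the sequence $K'$ is a state of $j$ whose level is below $L_i$, and hence below $L_j$. The two matched paths agree before $t$, so in this case $\alpha_j(K',h_{i,<t})=D$.

Moreover, $(K_i,K',h_{i,<t})$ is then consistent. Indeed, a coordinate $v$ of $K_i$ can lie in $B$ only if $K_i$ is a road state and $v$ is at or before its active coordinate. The players' ranks before $v$ are then $r_{i,<v}$ and $r_{j,<v}$. So their actions at $v$ are $h_{i,v}$ and $h_{j,v}$, which agree on $G_t$.

Now condition only on $(\xi,r_i)$. The successor $K'$ then has law $P(K_i,\cdot)$. For each value of $r_i$, partition $A_i$ according to the value of $(K_i,h_{i,<t})$. Each cell is determined by $\xi_i^t$, so (3) applies to it. Summing over cells and averaging over $r_i$ gives
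$$\tfrac1{40}\Pr(U_i)\le1.02\,\beta\Pr(A_i).$$
Applying (4) in the same way on the event $\{L_1=1\}\subseteq A_1\subseteq F_1$ gives
$$\Pr(L_1=1)\le\rho_t+1.04\,\beta\Pr(A_1).$$

Finally, $G_t\cap(A_1\cup A_2)\subseteq U_1\cup U_2\cup\{L_1=1\}$. By (5),
$$H\le\rho_t+(2\cdot40\cdot1.02+1.04)\,\beta\,(H+b_t)\le\rho_t+83\beta(H+b_t).$$
Since $83\beta<1$ and $H\ge p_t$, the claim follows. $\blacksquare$

### B.5 A Profitable Deviation

We return to actual equilibrium play. Let $\tau$ be the first $t\ge0$ such that the players' actions differ in period $s+t$, with $\tau=\infty$ if there is none. Put
$$q_t=\Pr(F,\ \tau>t,\ \text{both play }C\text{ in period }s+t),\qquad Q=\sum_{t\ge0}\delta^tq_t,$$
$$X=\mathbb E[\delta^\tau\mathbf 1_F],\qquad Z=\frac{1+g}{1-\delta}X=\beta\ell X .$$
Payoffs in this subsection are discounted to period $s$ and are not multiplied by $1-\delta$.

**Step 1: Mismatches are rare.** Let $X_i$ be the contribution to $X$ of the event that player $i$ is the one who cooperates in period $s+\tau$. Within $F$, this event implies $F_i$. We have $X_1+X_2=X$.

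Before $s+\tau$, player $i$ earns $1$ when both cooperate and $0$ otherwise. From then on she earns at most $1+g$ per period. Her equilibrium continuation payoff on $F_i$ is therefore at most
$$Q-\ell X_i+Z .\tag{6}$$
This payoff is nonnegative. Summing over $i$ gives $\ell X\le2Q+2Z$, so $Z\le2\beta(Q+Z)$. Hence
$$Z\le2.05\,\beta Q\qquad\text{and}\qquad\Pr(F)\le Q+X\le1.03\,Q .\tag{7}$$

**Step 2: Matched paths approximate actual play.** A draw is regular with probability $W_B/\Gamma$. This is at most the probability that $(r_{1,v},r_{2,v})\in B^2$, because $\Gamma\ge\sum_{x,x'}w(x,x')$. Conditional on these two events, the drawn ranks and $(r_{1,v},r_{2,v})$ have the same law. We may therefore couple them, independently across periods and independently of $\xi$, so that $(r_{1,v},r_{2,v})$ equals the ranks drawn in period $s+v$ whenever that draw is regular.

Let $R$ be the event that the draws in periods $s,\dots,s+M-1$ are all regular. It is independent of $\xi$, and $\Pr(R)\ge1-M\varepsilon$. On $R$, each player's actions follow her matched path through period $s+\min\{\tau,M\}$. Thus, for $t\le M$,
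$$p_t\ge q_t-M\varepsilon\Pr(F),\qquad b_t\le\Pr(F,\ \tau<t)+M\varepsilon\Pr(F).\tag{8}$$

**Step 3: Player 1 defects forever.** Let player 1 switch to permanent defection from period $s$ onward whenever $F_1$ occurs. Conditional on $R$, player 2's signals in the block are then $(x'_v,D)$, where the $x_v'$ are i.i.d. with law $\nu$ and independent of $\xi$.

For $t\le M$, the probability that $F_1$ occurs and player 2 cooperates in period $s+t$ is therefore at least $\rho_t-M\varepsilon\Pr(F)$. By Lemma B.3 and (8), this is at least
$$(1-83\beta)q_t-83\beta\Pr(F,\ \tau<t)-2M\varepsilon\Pr(F).$$
We also have
$$\sum_t\delta^t\Pr(F,\ \tau<t)\le\frac X{1-\delta},\qquad\sum_{t>M}\delta^tq_t\le\frac{\delta^{M+1}}{1-\delta}\Pr(F).$$
So the deviation yields a continuation payoff on $F_1$ of at least
$$(1+g)(1-83\beta)Q-83\beta Z-(1+g)\,e\Pr(F).$$

By (6), her equilibrium continuation payoff on $F_1$ is at most $Q+Z$. Since the deviation is not profitable,
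$$gQ\le83(1+g)\beta Q+(1+83\beta)Z+(1+g)\,e\Pr(F).$$
Using $\beta\le g/(100(1+g))$, together with (2) and (7), we obtain
$$gQ\le(0.83+0.04+0.103)\,gQ .$$
Hence $Q=0$, and so $\Pr(F)=0$ by (7). Since $s$ was arbitrary, both players defect in every period with probability one. $\blacksquare$

## C Proofs for Section 4

### C.1 Proof of Proposition 1

Fix a small $\gamma>0$, and put $v_C=1-\gamma$ and $v_D=\gamma$. For each own action $a_i$ and opponent action $a_j$, define
$$W(a_i,a_j)=\frac{v_{a_j}-(1-\delta)u_i(a_i,a_j)}\delta .$$
The four values are
$$1-\frac\gamma\delta,\qquad1-\frac\gamma\delta-\frac{(1-\delta)g}\delta,\qquad\frac\gamma\delta,\qquad\frac\gamma\delta+\frac{(1-\delta)\ell}\delta .$$
Since $(1-\delta)\max\{g,\ell\}<\delta$, they all lie in $(\gamma,1-\gamma)$ when $\gamma$ is small enough.

Let player $j$ start with $C$. After playing $a_j$ and receiving $y_j$, he cooperates in the next period with probability $\pi_j(a_j,\psi_j(y_j))$. For each $a_j$, choose $\pi_j(a_j,\cdot)$ to solve
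$$v_D+(v_C-v_D)\,\mathbb E\big[\pi_j(a_j,\psi_j(y_j))\mid a_i,a_j\big]=W(a_i,a_j)\qquad\text{for }a_i\in\{C,D\}.$$
The expectations are given by a $2\times2$ matrix whose entries are within $\varepsilon$ of those of the identity. For $\varepsilon$ small enough, uniformly over all $\varepsilon$-perfect structures, the solution therefore lies in $(0,1)^2$.

Whatever player $i$ does, $v_{a_j^t}$ equals the conditional expectation of $(1-\delta)u_i(a^t)+\delta v_{a_j^{t+1}}$ given the entire history and $a^t$. Iterating this identity, every strategy of player $i$ earns $v_C=1-\gamma$. The two strategies so defined thus form a Nash equilibrium with payoffs $(1-\gamma,1-\gamma)$. $\blacksquare$

### C.2 Proof of Corollary 2

The upper bound restates Proposition 1. For the lower bound, let $\theta=100(1+g)^2/(g\ell)$. If $\theta\ge1$, there is nothing to prove. Otherwise, Theorem 1 shows that cooperation is not robust at $\delta=1-\theta$, so $\delta^*(g,\ell)\ge1-\theta$. $\blacksquare$
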